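\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\vals}{\boldsymbol{v}}
\newcommand{\wals}{\boldsymbol{w}}
\newcommand{\pays}{\boldsymbol{\pi}}
\newcommand{\rezs}{\boldsymbol{\rho}}
\newcommand{\dirs}{\boldsymbol{d}}
\newcommand{\ys}{\boldsymbol{y}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A Short Proof of Identification from Auction Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mechanism that publishes its prices may thereby reveal the private values of its agents. \citet{HJNW-19} proved that this happens whenever a single item is allocated in proportion to weights: the map from weights to per-unit prices is an interior $P$-matrix function, and it is one-to-one. This paper gives a short, elementary proof of their theorem. An agent's price increases in two numbers, her weight and her weight times her probability of losing. The Jacobian of the latter is symmetric and diagonally dominant once its columns are rescaled. Both conclusions follow directly, with no global univalence theorem and no case analysis on the sizes of the weights. The proof does not need differentiable weight functions. Combined with a known log-concavity theorem, it also extends identification to matroid environments.
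\end{abstract}

\section{Introduction}
\label{s:intro}

An analyst who studies an auction usually starts from the bids and works back to the values \citep[e.g.,][]{GPV-00}. \citet{HJNW-19} asked what can be learned when the analyst sees only the per-unit prices of a truthful mechanism. By the payment identity of \citet{mye-81}, these prices are a known function of the values. Each price depends on every value, however, so the analyst faces $n$ coupled nonlinear equations whose solution need not be unique.

The main theorem of \citet[Theorem~5]{HJNW-19} shows that the solution is unique when one item is allocated with probabilities proportional to increasing weights. Rules of this form arise in bandwidth allocation \citep[cf.][]{JT-04}, and they include the single-item exponential mechanism of \citet{HK-12}. The theorem also says that the price function is an \emph{interior $P$-matrix function}. Roughly, this means that the principal minors of its Jacobian are positive unless they involve an agent of value zero.

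Their proof, the only earlier one we know of, has three stages. The first characterizes, in four cases, the positive definite matrices whose off-diagonal entries all equal one. The second verifies this criterion for a normalized Jacobian; the hard case is that of an agent who holds more than half of the weight. The third passes from the Jacobian to invertibility by the univalence theorem of \citet{GN-65}, which has to be extended because the Jacobian is singular on part of the boundary.

We replace the three stages by one substitution. For an agent with weight $w_i$ and allocation probability $x_i$, let $c_i=w_i(1-x_i)$. Her price turns out to be an increasing function of $w_i$ and $c_i$ alone. All interaction between the agents is therefore carried by an explicit rational map that does not involve the weight functions. The only inequality we need about this map is
\[
\Big(\sum\nolimits_{j\ne i}w_j\Big)^2\;\ge\;\sum\nolimits_{j\ne i}w_j^2 .
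\]
The whole proof is in Section~\ref{s:single} and uses only calculus and elementary linear algebra.

Several ingredients have precedents. The monotonicity of the price in $w_i$ at fixed $c_i$ amounts to the bound $\frac{\partial\pi_i}{\partial w_i}\big/\frac{\partial\pi_i}{\partial w_j}>(1-x_i)^2/x_i^2$ on the partial derivatives of the price $\pi_i$. \citet[Appendix~A.4]{HJNW-19} derive an equivalent bound within their hard case. Rescaling a matrix to expose a dominant diagonal is a classical device \citep{mck-60}, as is integrating a semidefinite Jacobian along a segment \citep[cf.][]{GN-65,ros-65}. Finally, $c_i$ is the effective resistance across edge $i$ of a cycle with resistances $w_1,\ldots,w_n$. Through Kirchhoff's formula \citep[see][Chapter~4]{LP-16}, our Lemma~\ref{lem:psd} is thus an instance of the well-known log-concavity of the spanning tree polynomial, although we verify it directly. The contribution here is to express prices through $c_i$ and to deduce the theorem from that expression.

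\paragraph{Organization.}
Section~\ref{s:prelim} sets up the model and the definitions that appear in the theorem. Section~\ref{s:single} states and proves the theorem. Sections~\ref{s:game} and~\ref{s:matroid} give two by-products, for the proxy game of \citet{HJNW-19} and for matroid environments. Their proofs are in Appendix~\ref{a:support}, and the main theorem does not depend on them.

\section{Preliminaries}
\label{s:prelim}

There are $n\ge2$ agents with values $\vals=(v_1,\ldots,v_n)\in[0,h]^n$. Agent $i$ has a continuous, strictly increasing \emph{weight function} $w_i(\cdot):[0,h]\to(0,\infty)$.\footnote{This is the model of \citet{HJNW-19}, including positivity at value zero, except that they also require continuous differentiability. A lone agent would always win, which their assumption of strictly increasing allocations rules out.} We write $w_i=w_i(v_i)$ for her weight and $s=\sum_k w_k$ for the total weight. The \emph{proportional weights} social choice function gives her the item with probability $x_i=w_i/s$.

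In a dominant-strategy mechanism that implements this rule and charges nothing at value zero, agent $i$ has expected payment $v_i\,x_i(\vals)-\int_0^{v_i}x_i(z,\vals_{-i})\,\dd z$ \citep{mye-81}. Dividing by $x_i(\vals)$ gives her \emph{per-unit price}
\begin{equation}
\label{eq:price}
\pi_i=\int_0^{v_i}\left(1-\frac{x_i(z,\vals_{-i})}{x_i(\vals)}\right)\dd z .
\end{equation}
Value profiles are in bijection with weight profiles $\wals$ in the box $\Omega=\prod_i[w_i(0),w_i(h)]$. Following \citet{HJNW-19}, we regard the \emph{price function} $\pays=(\pi_1,\ldots,\pi_n)$ as a function on $\Omega$ and take its Jacobian $J$ with respect to the weights.\footnote{For differentiable weight functions, the Jacobian with respect to values is $J$ with column $i$ multiplied by $w_i'(v_i)$. Its principal minors have the same signs as those of $J$ wherever these derivatives are positive.}

A square matrix is a \emph{$P$-matrix} if every principal minor is positive, and a \emph{$P_0$-matrix} if every principal minor is non-negative.

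\begin{definition}[\citealp{HJNW-19}]
\label{def:interior}
Let $f:\Omega\to\reals^n$ be differentiable. A face of $\Omega$ on which coordinate $i$ is fixed at one of its endpoints is an \emph{identified boundary} in dimension $i$ if $f_i$ is constant on the face and takes that constant value nowhere else. The function $f$ is an \emph{interior $P$-matrix function} if, at each point of $\Omega$,
\begin{itemize}
\item its Jacobian is a $P_0$-matrix, and
\item a $P$-matrix remains after deleting the row and column of every dimension in which the point lies on an identified boundary.
\end{itemize}
\end{definition}

\section{Identification}
\label{s:ident}

This section first proves that prices determine values when a single item is allocated. It then applies the argument to the proxy game and to more general feasibility constraints.

\subsection{Single Item Proportional Weights}
\label{s:single}

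The main theorem is stated below. Its first sentence is Theorem~5 of \citet{HJNW-19}. Its second sentence is the form in which we obtain invertibility; it says that $\pays$ is a $P$-function in the sense of \citet{MR-73}.

\begin{theorem}
\label{thm:main}
The price function $\pays$ of a proportional weights social choice function is an interior $P$-matrix function and is one-to-one. Moreover, for any distinct $\wals,\tilde\wals\in\Omega$ there is an agent $i$ with
\begin{equation}
\label{eq:sign}
(\tilde w_i-w_i)\,\big(\pi_i(\tilde\wals)-\pi_i(\wals)\big)>0 .
\end{equation}
\end{theorem}

Define the \emph{effective weight} of agent $i$ as
\[
c_i(\wals)=w_i\,\big(1-x_i(\wals)\big)>0.
\]
The proof rests on two lemmas. The first shows that the other agents affect $i$'s price only through $c_i$. The second describes how the effective weights vary together.

\begin{lemma}
\label{lem:price}
There is a continuously differentiable function $F_i$ on $(0,\infty)^2$ such that $\pi_i(\wals)=F_i(w_i,c_i(\wals))$ on $\Omega$. The value $F_i(a,c)$ and both partial derivatives are zero when $a=w_i(0)$ and positive when $a>w_i(0)$.
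\end{lemma}

\begin{proof}
Write $x_i=w_i/(w_i+b)$, where $b>0$ depends only on the other agents' weights. Then $c_i=b\,x_i$, and
\[
\frac{1}{x_i(z,\vals_{-i})}=1+\frac{b}{w_i(z)}=\frac{1}{x_i(\vals)}+b\left(\frac1{w_i(z)}-\frac1{w_i}\right).
\]
Let $u(z,a)=\max\{1/w_i(z)-1/a,\,0\}$. For $z\le v_i$, multiplying the display by $x_i(\vals)$ gives $x_i(\vals)/x_i(z,\vals_{-i})=1+c_i\,u(z,w_i)$. For $z\ge v_i$ we have $u(z,w_i)=0$. So equation~\eqref{eq:price} reads $\pi_i=F_i(w_i,c_i)$ with
\[
F_i(a,c)=\int_0^h\left(1-\frac{1}{1+c\,u(z,a)}\right)\dd z .
\]
Near any given $(a,c)$ the integrand is Lipschitz in $(a,c)$, uniformly in $z$. It is smooth at that point unless $w_i(z)=a$, which holds for at most one $z$. By dominated convergence, $F_i$ has the continuous partial derivatives
\[
\frac{\partial F_i}{\partial a}=\int_{\{z\,:\,w_i(z)<a\}}\frac{c/a^2}{(1+cu)^2}\,\dd z,
\qquad
\frac{\partial F_i}{\partial c}=\int_{\{z\,:\,w_i(z)<a\}}\frac{u}{(1+cu)^2}\,\dd z .
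\]
Thus $F_i$ and its partial derivatives are integrals of positive functions over $\{z:w_i(z)<a\}$. This set is empty if $a=w_i(0)$ and has positive length if $a>w_i(0)$.
\end{proof}

\begin{lemma}
\label{lem:psd}
At any positive weights $\wals$, the matrix $M(\wals)$ with entries $M_{ij}=w_j^2\,\partial c_i/\partial w_j$ is symmetric and positive semidefinite.
\end{lemma}

\begin{proof}
Differentiating $c_i=w_i-w_i^2/s$ gives $\partial c_i/\partial w_i=(s-w_i)^2/s^2$ and $\partial c_i/\partial w_j=w_i^2/s^2$ for $j\ne i$. Hence
\[
M_{ij}=\frac{w_i^2w_j^2}{s^2}\quad(j\neq i),
\qquad\qquad
M_{ii}=\frac{w_i^2}{s^2}\Big(\sum_{j\ne i}w_j\Big)^2\ge\sum_{j\ne i}M_{ij}.
\]
So $M$ is symmetric, and $\dirs^\top M\dirs\ge\sum_{i<j}M_{ij}\,(d_i+d_j)^2\ge0$ for every $\dirs\in\reals^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Interior $P$-matrix function.} By Lemma~\ref{lem:price}, $\pi_i=0$ exactly when $w_i=w_i(0)$, so every lower face of $\Omega$ is an identified boundary. Fix $\wals\in\Omega$, and let $A$, $B$, and $W$ be the diagonal matrices with entries $\partial F_i/\partial a$, $\partial F_i/\partial c$, and $w_i$, the derivatives being evaluated at $(w_i,c_i(\wals))$. The chain rule gives
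\[
J=A+B\,M\,W^{-2}.
\]
Consider the principal submatrix $J_S$ on a set $S$ of agents. If some $i\in S$ has $w_i=w_i(0)$, then $A_{ii}=B_{ii}=0$, so row $i$ vanishes and $\det J_S=0$. Otherwise $A_S$ and $B_S$ have positive diagonals, and
\[
J_S=B_S\,\big(B_S^{-1}A_SW_S^2+M_S\big)\,W_S^{-2}.
\]
The middle factor is a positive diagonal matrix plus a positive semidefinite one (Lemma~\ref{lem:psd}). It is therefore positive definite, and $\det J_S>0$. Both conditions of Definition~\ref{def:interior} follow.

\emph{Invertibility.} Let $\wals\ne\tilde\wals$ and put $d_i=1/w_i-1/\tilde w_i$, which has the sign of $\tilde w_i-w_i$. Join $\wals$ to $\tilde\wals$ by the path $\wals^t$, $t\in[0,1]$, with $1/w_j^t=1/w_j-t\,d_j$. Along it $\frac{\dd}{\dd t}w_j^t=(w_j^t)^2\,d_j$, so by Lemma~\ref{lem:psd},
\[
\sum_i d_i\,\big(c_i(\tilde\wals)-c_i(\wals)\big)=\int_0^1\dirs^\top M(\wals^t)\,\dirs\;\dd t\;\ge\;0 .
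\]
Since $\dirs\neq\boldsymbol{0}$, some agent $i$ with $d_i\ne0$ contributes a non-negative term to the sum. Exchanging the two profiles if necessary, she has $\tilde w_i>w_i$ and $c_i(\tilde\wals)\ge c_i(\wals)$. Lemma~\ref{lem:price} then gives $\pi_i(\tilde\wals)>\pi_i(\wals)$. This is inequality~\eqref{eq:sign}, and it shows that $\pays$ is one-to-one.
\end{proof}

\subsection{Consequences for Inverting the Price Function}
\label{s:game}

\citet{HJNW-19} recover the weights from observed prices $\rezs$ as an equilibrium of a \emph{proxy game}. In it, player $i$ chooses $w_i\in[w_i(0),w_i(h)]$ and receives
\[
\int_{w_i(0)}^{w_i}\big(\rho_i-\pi_i(a,\wals_{-i})\big)\,\dd a .
\]
They prove that the equilibrium is unique when $\rezs$ is in the image of $\pays$, and they remark that it stays unique for erroneous prices. Inequality~\eqref{eq:sign} covers both cases at once; see Appendix~\ref{a:game}.

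\begin{corollary}
\label{cor:game}
For every $\rezs\in\reals^n$ the proxy game has exactly one Nash equilibrium, and it is pure. If $\rezs=\pays(\wals)$, then the equilibrium is $\wals$.
\end{corollary}

Inequality~\eqref{eq:sign} also explains the monotonicity behind their binary search (their Lemma~7). If two distinct profiles in $\Omega$ give the same prices to all agents but one, then \eqref{eq:sign} must hold for the remaining agent, so her price is larger at the profile where her weight is larger. The running time of that search is a separate result (their Theorem~8), which we do not revisit.

\subsection{Identification for Substitutes}
\label{s:matroid}

\citet{HJNW-19} show by example that identification can fail when agents are complements. This section shows that it holds when they are substitutes, that is, when the feasible sets of winners form a matroid. In this setting the proportional weights rule serves a basis $S$ with probability proportional to $\prod_{i\in S}w_i$, and prices are again given by equation~\eqref{eq:price}. The sale of $k<n$ identical units is the case in which all sets of $k$ agents are bases.\footnote{The outline in the introduction of \citet{HJNW-19} mentions multi-unit environments, but their Theorem~5 and its proof concern a single item.}

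\begin{theorem}
\label{thm:matroid}
The conclusions of Theorem~\ref{thm:main} hold for the proportional weights rule on any matroid in which each agent belongs to some basis but not to every basis.
\end{theorem}

The condition on the agents cannot be dropped. An agent who is never served has no per-unit price, and one who is always served pays zero at every value. The proof, in Appendix~\ref{a:matroid}, changes only the justification of Lemma~\ref{lem:psd}.

\appendix

\section{Supporting Material for Sections~\ref{s:game} and~\ref{s:matroid}}
\label{a:support}

\subsection{Proof of Corollary~\ref{cor:game}}
\label{a:game}

For existence at arbitrary prices we use the following standard result.

\begin{theorem}[\citealp{ros-65}]
\label{thm:rosen}
A game with finitely many players has a pure Nash equilibrium if each action set is a compact interval and each payoff is continuous in the action profile and concave in the player's own action.
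\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:game}]
Applied to profiles that differ in one coordinate, inequality~\eqref{eq:sign} shows that $\pi_i$ is strictly increasing in $w_i$. Each payoff is therefore strictly concave in the player's own action, also in expectation over mixed actions of the others. So every equilibrium is pure, and since the payoffs are continuous, one exists by Theorem~\ref{thm:rosen}. If $\rezs=\pays(\wals)$, then each player's marginal payoff is zero at $\wals$, so $\wals$ is an equilibrium.

Suppose that $\wals\ne\tilde\wals$ are both equilibria, and take $i$ satisfying~\eqref{eq:sign}, say with $w_i<\tilde w_i$. Player $i$ is free to raise her action at $\wals$ and to lower it at $\tilde\wals$. Neither move is profitable, so $\pi_i(\wals)\ge\rho_i\ge\pi_i(\tilde\wals)$. This contradicts~\eqref{eq:sign}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:matroid}}
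\label{a:matroid}

For general matroids, the following theorem takes the place of diagonal dominance.

\begin{theorem}[\citealp{AOV-18}]
\label{thm:aov}
If $\mathcal B$ is the set of bases of a matroid on $\{1,\ldots,n\}$, then $\ln\sum_{S\in\mathcal B}\prod_{j\in S}y_j$ is a concave function of $\ys\in(0,\infty)^n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Keep the definition $c_i=w_i(1-x_i)$. The proof of Theorem~\ref{thm:main} uses the allocation rule only through Lemmas~\ref{lem:price} and~\ref{lem:psd}, so it suffices to check these. All sums below range over bases $S$.

The proof of Lemma~\ref{lem:price} needs only that $x_i=w_i/(w_i+b)$ for some $b>0$ that does not depend on $w_i$. Here
\[
b=\frac{\sum_{S\not\ni i}\prod_{j\in S}w_j}{\sum_{S\ni i}\prod_{j\in S\setminus\{i\}}w_j},
\]
and both sums are non-empty by assumption.

For Lemma~\ref{lem:psd}, put $y_j=1/w_j$ and $g(\ys)=\sum_S\prod_{j\notin S}y_j$. Basis $S$ is served with probability $\prod_{j\notin S}y_j\big/g(\ys)$. Hence $1-x_i=y_i\,\partial\ln g/\partial y_i$, that is, $c_i=\partial\ln g/\partial y_i$. Since $w_j^2\,\partial/\partial w_j=-\partial/\partial y_j$, the matrix $M$ is the negative of the Hessian of $\ln g$. The complements of the bases are the bases of the dual matroid, so $\ln g$ is concave by Theorem~\ref{thm:aov}. Thus $M$ is symmetric and positive semidefinite.
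\end{proof}

\end{document}
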